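\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\inte}{Int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title{A local Ker\'ekj\'art\'o theorem, and parabolic flowers in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Le Roux showed that the ``short trip property'' characterises contractions, dilatations and holomorphic parabolic germs among orientation preserving germs of planar homeomorphisms. We replace it by a weaker condition: the set of points where the local iterates are not equicontinuous contains no non-trivial continuum. With no assumption on orientation, this condition characterises, up to topological conjugacy, all holomorphic and antiholomorphic germs other than Cremer germs. In every dimension, it forces the germ to be equicontinuous or to have the short trip property. In dimension three we classify the short trip germs with tame orbit space by systems of tori and Klein bottles in a sphere bundle over the circle. Without tameness there are uncountably many classes.
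\end{abstract}

\section{Introduction}

For $d\geq2$, let $\cH_d$ be the set of homeomorphisms between two neighbourhoods of $0$ in $\bbR^d$ that fix $0$. They may reverse the orientation. We study them up to \emph{local conjugacy}, that is, up to a change of coordinates in $\cH_d$, and often call them germs. The letter $V$ always denotes an open neighbourhood of $0$ whose closure is compact and contained in the domains of $f$ and $f^{-1}$.

How can one tell, from its orbits alone, that a planar germ is holomorphic in some continuous coordinates? Le Roux~\cite{LR1} gave a sufficient condition, the negation of the linking property of Gambaudo and P\'ecou~\cite{GP}.

\begin{defi}
The germ $f\in\cH_d$ has the \emph{short trip property} if there is some $V$ such that, for each neighbourhood $W$ of $0$, the segments of orbit contained in $V$ with both endpoints outside $W$ have bounded length.
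\end{defi}

His theorem says that an orientation preserving $f\in\cH_2$ has this property if and only if it is locally conjugate to $z/2$, to $2z$, or to a holomorphic parabolic germ; it is applied to local rotation sets in~\cite{LR2}. The short trip property is a uniform requirement on all the orbits near $0$, and it excludes rotations. The following condition is pointwise, and allows exceptional points.

\begin{defi}
A point $x\in V$ is \emph{regular in $V$} if for every $\varepsilon>0$ it has a neighbourhood $O$ with the following property: for $y\in O$ and $n\in\bbZ$, if the orbits of $x$ and $y$ both stay in $V$ between times $0$ and $n$, then $|f^n(x)-f^n(y)|<\varepsilon$. The other points of $V$ form the \emph{singular set} $\Sigma(f,V)$. We say that $f$ has the \emph{Ker\'ekj\'art\'o property} if, for some $V$, the singular set contains no continuum with more than one point.
\end{defi}

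The singular set decreases with $V$, and the property is invariant under local conjugacy. It holds when $\Sigma(f,V)$ is totally disconnected. We do not take the closure of the singular set, which could a priori be dense. Recall that a \emph{Cremer germ} is a non-linearisable holomorphic germ whose derivative at $0$ is an irrational rotation. Here is our main result.

\begin{theo}\label{theo.plane}
For $f\in\cH_2$ the following are equivalent.
\begin{enumerate}
\item $f$ has the Ker\'ekj\'art\'o property.
\item $\Sigma(f,V)\subset\{0\}$ for some $V$.
\item $f$ is locally conjugate to a holomorphic or antiholomorphic germ which is not a Cremer germ.
\item $f$ is locally conjugate to one of the maps
$$
e^{2i\pi\alpha}z,\quad \bar z,\qquad \tfrac12z,\quad 2z,\quad \tfrac12\bar z,\quad 2\bar z,\qquad
e^{2i\pi j/\ell}z(1+z^\ell),\quad \bar z(1\pm\bar z^{\ell}),
$$
where $\alpha\in\bbR$, $j\in\bbZ$ and $\ell\geq1$.
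\end{enumerate}
\end{theo}

Short trip germs satisfy item 2, so this contains Le Roux's theorem. Not even one singular arc can be allowed: the singular set of $(x,y)\mapsto(x,y/2)$ in a disc is a segment, and this map is not conjugate to a holomorphic one. Cremer germs really are excluded. They are not conjugate to a linear map of the list, by Montel's theorem and the Schwarz lemma, nor to a non-linear one, because all their iterates have fixed point index $1$.

The first half of the proof works in any dimension. Call $f$ \emph{elliptic} if $0$ has a compact invariant neighbourhood on which the family $(f^n)_{n\in\bbZ}$ is equicontinuous.

\begin{theo}\label{theo.dicho}
Let $d\geq2$. A germ $f\in\cH_d$ has the Ker\'ekj\'art\'o property if and only if it is elliptic or has the short trip property. In both cases $\Sigma(f,V)\subset\{0\}$ for some $V$.
\end{theo}

One would then like to classify short trip germs in higher dimension. For such a germ, the forward orbits converging to $0$ form a manifold $M^+$, and the backward ones a manifold $M^-$. These manifolds share a neighbourhood of infinity, and this gives a complete conjugacy invariant in every dimension (proposition~\ref{prop.invariant}). We say that $f$ is of \emph{finite type} if $M^+$ is homeomorphic to the interior of a compact manifold. For $d\leq3$ such germs can be listed.

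\begin{defi}\label{def.flower}
Let $d\in\{2,3\}$. A \emph{flower} is a triple $(L,K^+,K^-)$ where
\begin{itemize}
\item $L$ is the map $x\mapsto x/2$ of $\bbR^d\setminus\{0\}$, or its composition with the reflection in the last coordinate;
\item $K^+$ and $K^-$ are $L$-invariant $d$-dimensional submanifolds, closed in $\bbR^d\setminus\{0\}$ and covering it, whose intersection $T$ is the boundary of each of them;
\item each component of $T$ is homeomorphic to $\bbR$ if $d=2$, and to $S^1\times\bbR$ if $d=3$.
\end{itemize}
One of the sets $K^\pm$ may be empty. An \emph{isomorphism} of flowers is a homeomorphism of $\bbR^d\setminus\{0\}$ that conjugates the contractions and respects $K^+$ and $K^-$.
\end{defi}

\begin{theo}\label{theo.flower}~
\begin{enumerate}
\item For $d\in\{2,3\}$, the local conjugacy classes of short trip germs of finite type are in natural bijection with the isomorphism classes of flowers. In particular they are countable in number.
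\item For $d=2$ every short trip germ is of finite type.
\item For $d=3$ there are continuum many conjugacy classes of short trip germs.
\end{enumerate}
\end{theo}

In dimension three, $T/L$ is a finite system of tori and Klein bottles in a sphere bundle over the circle. For instance, every link in $S^2\times S^1$ with no contractible component gives a germ, whose space $M^+$ is the link complement.

Let us discuss earlier work. Theorem~\ref{theo.plane} is the local counterpart of Ker\'ekj\'art\'o's characterisation of conformal maps of closed surfaces, for which we refer to Bonatti and Kolev~\cite{BK}. Global results in higher dimension are in~\cite{HK,GR}. In all these works the singular set is closed, or is replaced by its closure. Lemma~\ref{lem.types} adapts arguments of~\cite[section 3]{BK}. The new difficulties are that regular points need not form an open set, and that orbits leave $V$. Lemma~\ref{lem.orbits} is due to Le Roux. The gluing of $M^+$ to $M^-$ is a topological form of the \'Ecalle--Voronin invariant; see~\cite{GoR} for the analytic theory of antiholomorphic parabolic germs. Knots and tori in $S^2\times S^1$ were used as conjugacy invariants by Bonatti and Grines~\cite{BG}. The phenomenon behind item 3 of theorem~\ref{theo.flower} is known for proper actions of $\bbZ$ on $\bbR^3$, by work of Sikkema, Kinoshita and Lomonaco (see~\cite{Hu}). We include a proof to show that the finite type hypothesis is needed.

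We do not characterise Cremer germs, nor classify elliptic germs for $d\geq3$. We also do not decide which invariants are realised when $d\geq4$, or when $d=3$ and the type is infinite.

\section{Dynamics of short trip germs}\label{sec.dyn}

We write $B_s$ for the open ball of radius $s$ centred at $0$. A compact subset of $\bbR^d$ lies in the convex hull of its boundary. Hence, if $D$ is compact and the successive iterates of $\partial D$ stay in a small ball, so do those of $D$. We call this the \emph{maximum principle}.

\subsection{Basins and orbit spaces}

Let $f\in\cH_d$ have the short trip property in $V$. Fix $r>0$ such that $\overline{B_r}$ and its images under $f^{\pm1}$ lie in $V$. For $0<s\leq r$ put
$$
A_s=\{x\neq0: f^n(x)\in B_s\ \ \forall n\geq0\},\qquad
R_s=\{x\neq0: f^{-n}(x)\in B_s\ \ \forall n\geq0\},
$$
and $E_s=A_s\cap R_s$. Each statement about $A_s$ has a counterpart for $R_s$.

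\begin{lemma}[\cite{LR1}]\label{lem.orbits}
The iterates $f^n$ converge to $0$ uniformly on compact subsets of $A_s$. The set $A_s$ is open, and $A_s\cup R_s\cup\{0\}$ is a neighbourhood of $0$.
\end{lemma}

\begin{proof}
For the first assertion, apply the short trip property with any $W$ disjoint from the compact set. If points outside $A_s$ converged to a point of $A_s$, their first exit times from $B_s$ would tend to infinity. If non-zero points outside $A_s\cup R_s$ converged to $0$, the same would hold for their first exit times in both directions. In either case we would get arbitrarily long segments of orbit in $V$ with endpoints bounded away from $0$.
\end{proof}

The \emph{attracting basin} $\cA$ is the set of sequences $(x_n)$ of non-zero points, defined for large $n$, with $x_{n+1}=f(x_n)$ and $x_n\to0$. Sequences that eventually agree are identified. The map $x\mapsto(f^n(x))$ embeds $A_r$ in $\cA$, and the shift $\tau$ is a bijection of $\cA$ extending $f$. Since $\cA$ is the increasing union of the sets $\tau^{-n}(A_r)$, it is a $d$-manifold. By lemma~\ref{lem.orbits}, $\tau$ generates a free and proper action, so $M^+=\cA/\tau$ is a manifold too.

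Backward orbits give in the same way the \emph{repulsive basin} $\cR\supset R_r$, with a homeomorphism $\tau$ that again extends $f$, and $M^-=\cR/\tau$. A local conjugacy induces equivariant homeomorphisms between the basins. The set $E_s$ is open and invariant in both basins, so $\hat E_s=E_s/f$ is an open subset of both $M^+$ and $M^-$.

\begin{lemma}\label{lem.infinity}
For a compact set $C\subset\cA$, write $C^-=\bigcup_{n\geq0}\tau^{-n}(C)$.
\begin{enumerate}
\item For each small $s$ there is a compact set $C_s$ such that $\cA\setminus A_s=C_s^-$.
\item For each compact set $C$ we have $A_s\cap C^-=\emptyset$ when $s$ is small enough.
\item The sets $\hat E_s$, for $s$ small, form a basis of neighbourhoods of infinity both in $M^+$ and in $M^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_s$ be the set of points $x$ with $|x|\geq s$ and $|f^n(x)|\leq s$ for all $n\geq1$. For small $s$ it is a compact subset of $A_r$. It is disjoint from $A_s$, which is forward invariant, so $C_s^-$ misses $A_s$. Conversely, the last iterate outside $A_s$ of a point of $\cA\setminus A_s$ lies in $C_s$. This proves item 1.

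If $C$ is compact, then $\tau^m(C)$ is a compact subset of $A_r$ for some $m\geq0$. It misses $B_s$ for small $s$, and item 2 follows by forward invariance. Item 3 follows from the first two, since $E_s=\bigcap_{n\in\bbZ}\tau^n(A_s)$.
\end{proof}

\begin{prop}\label{prop.invariant}
Two short trip germs $f,g\in\cH_d$ are locally conjugate if and only if there are equivariant homeomorphisms $h^+:\cA(f)\to\cA(g)$ and $h^-:\cR(f)\to\cR(g)$ that agree on $E_s(f)$ for small $s$.
\end{prop}

\begin{proof}
The condition is clearly necessary. Given $h^\pm$ and a small $\varepsilon$, lemma~\ref{lem.infinity} shows that
$$
h^+(A_s(f))\subset A_\varepsilon(g)\quad\text{and}\quad h^-(R_s(f))\subset R_\varepsilon(g)
$$
for small $s$. In particular both maps send $E_s(f)$ into $\bbR^d$, which gives a meaning to the condition. If it holds, they define a continuous map $h$ on $A_s(f)\cup R_s(f)$, which extends continuously by $h(0)=0$ and satisfies $hf=gh$ near $0$. The same construction applied to $(h^\pm)^{-1}$ gives a local inverse of $h$.
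\end{proof}

\subsection{Germs of finite type}

\begin{defi}
A \emph{scheme} consists of a $d$-manifold $Y$ without boundary, a homeomorphism $\tau$ generating a free, proper and cocompact action of $\bbZ$ on $Y$, and two closed invariant $d$-dimensional submanifolds $K^\pm$ covering $Y$, with $K^+\cap K^-=\partial K^+=\partial K^-$. This common boundary is denoted by $T$. Isomorphisms are defined as for flowers.
\end{defi}

A non-compact component of $T$ is invariant under some iterate of $\tau$, because $T/\tau$ is compact. So $T$ has finitely many components if none of them is compact.

Let $f$ be of finite type. Infinity in $M^+$ has a closed collar neighbourhood, the product of a closed manifold by $[0,\infty)$. Shrinking it, we may assume that it is contained in $\hat E_r$ and has a bicollared boundary. By item 3 of lemma~\ref{lem.infinity}, it is also a collar of infinity in $M^-$. Lifting to the basins, we get
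$$
\cA=K^+\cup_T\big(T\times[0,\infty)\big),\qquad \cR=K^-\cup_T\big(T\times[0,\infty)\big),
$$
where $T\times[0,\infty)\subset E_r$ and $K^\pm/\tau$ are compact. We call $Y=K^+\cup_TK^-$ a \emph{scheme of $f$}.

Conversely, start with any scheme. Attach $T\times[0,\infty)$ to $Y$ along $T=T\times\{0\}$, and extend $\tau$ to the resulting space $Z$ by letting it act trivially on the second factor. Using a partition of unity, choose a continuous $t:Y\to\bbR$ with $t\circ\tau=t+1$. This function is proper. Write $K^\pm I=K^\pm\cap t^{-1}(I)$ for an interval $I$. For an integer $k\geq1$ put
$$
X_k=K^+[k,\infty)\ \cup\ \big(T\times[0,\infty)\big)\ \cup\ K^-(-\infty,-k]\ \subset Z .
$$
Let $X^*$ be the one-point compactification of $X_k$. Its germ at $\infty$ does not depend on $k$ or $t$, and as a germ of space it is unchanged if $\tau$ is replaced by a positive power. The map $\tau$ induces a homeomorphism between two neighbourhoods of $\infty$ in $X^*$.

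\subsection{Characterisation of the schemes}

\begin{prop}\label{prop.reconstruct}
If $Y$ is a scheme of $f$, then $f$ near $0$ is conjugate to $\tau$ near $\infty$ in $X^*$. Conversely, let $Y$ be a scheme for which $X^*$ is a $d$-manifold near $\infty$. Then $\tau$ defines a short trip germ of finite type, which has a scheme isomorphic to $Y$.
\end{prop}

\begin{prop}\label{prop.realise}
Let $d\in\{2,3\}$. The space $X^*$ is a $d$-manifold near $\infty$ if and only if the scheme is isomorphic to a flower.
\end{prop}

\begin{prop}\label{prop.unique}
Let $d\in\{2,3\}$. Any two schemes of the same germ are isomorphic.
\end{prop}

These three propositions are proved in section~\ref{sec.props}.

\section{Proof of the theorems}

The easy half of theorem~\ref{theo.dicho} goes as follows. If $f$ is elliptic, then $\Sigma(f,V)$ is empty for small $V$. Suppose $f$ has the short trip property in $V$, and let $x\neq0$ and $\varepsilon>0$. Take $W=B_s$ with $s<\min(\varepsilon,|x|)/2$. Every long enough segment of orbit in $V$ that starts near $x$ ends in $W$, in either direction of time. Hence $x$ is regular.

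In sections~\ref{ss.metric} to~\ref{ss.short} we prove the other half. We fix $f\in\cH_d$ and $V$ such that $\Sigma(f,V)$ contains no non-trivial continuum.

\subsection{An invariant metric}\label{ss.metric}

After conjugating by a homothety, we may assume that $\overline{B_1}$ and its images under $f^{\pm1}$ lie in an open ball $B$ with $\overline B\subset V$. Let $\chi:\bbR^d\to[0,1]$ be continuous, equal to $1$ on $B$, with compact support in $V$. For $n\in\bbZ$ define $\varphi_n:V\to\bbR^{d+1}$ by
$$
\varphi_n(x)=\min\{\chi(f^k(x)): k\text{ between $0$ and $n$}\}\cdot(1,f^n(x))
$$
if this segment of orbit lies in $V$, and $\varphi_n(x)=0$ otherwise. These maps are continuous and uniformly bounded. For $x,y\in B$ let
$$
\delta(x,y)=\sup_{n\in\bbZ}|\varphi_n(x)-\varphi_n(y)|.
$$

\begin{lemma}\label{lem.metric}~
\begin{enumerate}
\item $\delta$ is a lower semicontinuous metric on $B$, and $\delta(x,y)\geq|x-y|$.
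\item $\delta(f(x),f(y))=\delta(x,y)$ whenever these four points lie in $B$.
\item If $x\in B$ is regular in $V$, then $\delta(x,y)\to0$ as $y\to x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 holds because $\varphi_0(x)=(1,x)$ on $B$. Item 2 holds because $\varphi_n(f(x))=\varphi_{n+1}(x)$ for all $n$ when $\chi(x)=\chi(f(x))=1$.

For item 3, let $y$ be close to $x$ and, say, $n\geq0$. If both orbits stay in $V$ up to time $n$, they stay close, and so $\varphi_n(x)$ is close to $\varphi_n(y)$. Otherwise let $m\leq n$ be the first time at which one of them leaves $V$. The orbits are close at time $m-1$, hence at time $m$. Then $\chi$ vanishes at one of the points $f^m(x),f^m(y)$ and is small at the other, so $\varphi_n(x)$ and $\varphi_n(y)$ are both small. These estimates only use the uniform continuity of $\chi$ and of $f|_{\overline V}$, and are uniform in $n$.
\end{proof}

Let $\osc(x)$ be the infimum of the $\delta$-diameters of the neighbourhoods of $x\in B$. This function is upper semicontinuous, and $\osc(f(x))=\osc(x)$ when both points lie in $B$. Call $x$ \emph{good} if $\osc(x)=0$, and let $G$ be the set of good points. On $G$ the metric $\delta$ defines the usual topology.

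By lemma~\ref{lem.metric}, $B\setminus G\subset\Sigma(f,V)$. Thus \emph{every non-trivial continuum in $B$ contains a good point}. Moreover $B\setminus G$ is a countable union of totally disconnected compact sets, so it has dimension at most $0$ by the sum theorem. As $d\geq2$, this has two classical consequences~\cite[chapters II--IV]{HW}.
\begin{itemize}
\item[(a)] If $O\subset B$ is open and connected, then $O\cap G$ is connected and dense in $O$.
\item[(b)] Every point of $B$ has arbitrarily small open neighbourhoods with boundary in $G$.
\end{itemize}

By induction on the length, lemma~\ref{lem.metric} also gives the following.
\begin{itemize}
\item[(c)] If a forward or backward segment of the orbit of $x$ lies in $\overline{B_c}$ and $\delta(x,y)<1-c$, then the corresponding segment of the orbit of $y$ lies in $B_1$, and the $\delta$-distance between the two orbits is constant along it.
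\end{itemize}

For $x\in B$ put $\rho^+(x)=\sup_{n\geq0}|f^n(x)|$ if the forward orbit of $x$ stays in $B_1$, and $\rho^+(x)=1$ otherwise. Define $\rho^-$ likewise with $f^{-1}$. These functions are lower semicontinuous. By (c) they are $1$-Lipschitz for $\delta$, hence continuous at every good point.

\begin{lemma}\label{lem.spread}
Let $O\subset B$ be an open ball, let $0<\varepsilon<1$, and let $Q$ be a component of $O\cap\inte\{\rho^+\leq\varepsilon\}$. If $\rho^+\leq\varepsilon/2$ on $Q$, then $\rho^+\leq\varepsilon/2$ on $O$.
\end{lemma}

\begin{proof}
A good point of $O\cap\overline Q$ satisfies $\rho^+\leq\varepsilon/2$. By continuity it lies in $\inte\{\rho^+\leq\varepsilon\}$, hence in $Q$. So $Q\cap G$ is open and closed in $O\cap G$, and by (a) these two sets are equal. We conclude by density and lower semicontinuity.
\end{proof}

\subsection{Stable components}

A \emph{stable component} is a connected component of $\inte\{\rho^+\leq1/2\}$. The map $f$ sends each stable component into a stable component, and preserves $\delta$ on $\{\rho^+\leq1/2\}$. We write $\omega(x)$ for the $\omega$-limit set of $x$.

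\begin{lemma}\label{lem.types}
Each stable component $P$ is of exactly one of the following two kinds.
\begin{itemize}
\item \emph{Collapsing}: every sequence $n_k\to+\infty$ has a subsequence along which $f^{n_k}$ converges, locally uniformly on $P$, to a constant in $B\setminus G$.
\item \emph{Recurrent}: every $x\in P\cap G$ satisfies $x\in\omega(x)\subset G$.
\end{itemize}
\end{lemma}

\begin{proof}
The two cases are clearly exclusive. We begin with an observation. Suppose that $x\in P\cap G$ and $f^{n_k}(x)\to y$, with $n_k\geq0$. Then
\begin{equation}\label{eq.cauchy}
y\in G\iff (f^{n_k}(x))\text{ is a Cauchy sequence for }\delta.
\end{equation}
The direct implication is clear. Conversely, if the sequence is Cauchy, lower semicontinuity gives $\delta(f^{n_k}(x),y)\to0$. By (c), for large $k$ the backward orbit of $y$ stays in $B_1$ up to $y_k=f^{-n_k}(y)$, and $\delta(y_k,x)\to0$. Thus $\osc(y)=\limsup\osc(y_k)\leq\osc(x)=0$.

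Now let $n_k\to+\infty$. The maps $f^{n_k}$ are $1$-Lipschitz from the separable space $(P\cap G,\delta)$ to the Euclidean ball $\overline{B_{1/2}}$. After extraction they converge to a continuous map $g$, uniformly on compact subsets of $P\cap G$. The set of points where a sequence of isometries is Cauchy is closed. So by~\eqref{eq.cauchy} the set $g^{-1}(B\setminus G)$ is open in $P\cap G$. On this set $g$ is locally constant, by (a) and because $B\setminus G$ is totally disconnected. Hence $g^{-1}(c)$ is open and closed in the connected set $P\cap G$ for each $c\notin G$. There are therefore two possibilities.
\begin{enumerate}
\item[(i)] $g$ is a constant $c\notin G$. By (b) and the maximum principle, $f^{n_k}\to c$ locally uniformly on the whole of $P$.
\item[(ii)] $(f^{n_k}(z))$ is $\delta$-Cauchy for every $z\in P\cap G$.
\end{enumerate}

If (ii) never occurs, $P$ is collapsing. Assume that it occurs for some sequence. After extraction $m_k=n_{k+1}-n_k\to+\infty$, and $\delta(f^{m_k}(z),z)\to0$ for all $z\in P\cap G$. In particular $z\in\omega(z)$. By the triangle inequality,
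\begin{equation}\label{eq.return}
\delta(f^{nm_k}(z),z)\xrightarrow[k\to\infty]{}0\qquad(z\in P\cap G,\ n\geq1).
\end{equation}

Fix $x\in P\cap G$, and $\eta>0$ such that $P$ contains the closed Euclidean ball $D$ of centre $x$ and radius $2\eta$. Let $\Lambda=\{n\geq0:\delta(f^n(x),x)<\eta\}$. No sequence in $\Lambda$ can be of kind (i). Indeed its limit $c$ would satisfy $|c-x|\leq\eta$. Then some $f^n$, $n\geq1$, would send $D$ into the concentric closed ball $D'$ of radius $3\eta/2$, and a good point of $D\setminus D'$ would contradict~\eqref{eq.return}. It follows that $\{f^n(x):n\in\Lambda\}$ is totally bounded for $\delta$.

We finish with the argument of Weil's lemma on monothetic groups. Choose a finite set $\Lambda_0\subset\Lambda$ such that each $n\in\Lambda$ satisfies $\delta(f^n(x),f^a(x))<\eta/2$ for some $a\in\Lambda_0$. Choose $m>\max\Lambda_0$ with $\delta(f^m(x),x)<\eta/2$. For such $n$ and $a$ we have $n+m-a\in\Lambda$. So the gaps in $\Lambda$ have length at most $m$, and the whole forward orbit of $x$ is totally bounded for $\delta$. By~\eqref{eq.cauchy}, $\omega(x)\subset G$.
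\end{proof}

Let $\cE$ be the union of the recurrent components. A stable component is recurrent as soon as it contains one good point whose $\omega$-limit set lies in $G$. Therefore $f(\cE)\subset\cE$.

\begin{lemma}\label{lem.stretch}
Let $(Q_k)$ be a sequence of connected subsets of $\cE\cap\{\rho^+\leq1/3\}$ converging to a point $a$, and let $n_k\geq0$. Then the Euclidean diameter of $f^{n_k}(Q_k)$ tends to $0$.
\end{lemma}

\begin{proof}
Otherwise, after extraction, the closures of these sets converge in the Hausdorff metric to a non-trivial continuum in $\{\rho^+\leq1/3\}$. It contains a good point $y=\lim f^{n_k}(x_k)$, with $x_k\in Q_k$. This point lies in a stable component, which meets $\cE$ and so is recurrent. Thus $\omega(y)$ is a compact invariant subset of $G\cap\overline{B_{1/3}}$ containing $y$. The points $f^{-n_k}(y)$ belong to it, and
$$
\delta(x_k,f^{-n_k}(y))=\delta(f^{n_k}(x_k),y)\to0 .
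$$
Hence $a\in\omega(y)$, and $a$ is good. But then the $\delta$-diameter of $Q_k$, which equals that of $f^{n_k}(Q_k)$, tends to $0$. This is a contradiction.
\end{proof}

\subsection{Central components}

A stable component $P$ is \emph{central} if the infimum of $\rho^+$ on $P\cap G$ is $0$.

\begin{lemma}\label{lem.central}
There exists $r>0$ such that every good point $x$ with $\rho^+(x)\leq r$ has a forward iterate in a central component.
\end{lemma}

\begin{proof}
By (b), choose an open neighbourhood $U\subset B_{1/6}$ of $0$ with $\partial U\subset G$. The compact set $\partial U\cap\{\rho^+\leq1/3\}$ is covered by stable components, so it meets only finitely many of them, say $P_1,\dots,P_p$. Choose $r<1/3$ such that $\overline{B_r}\subset U$, and such that $\rho^+>r$ on $P_i\cap G$ for each $P_i$ that is not central.

Let $x$ be as in the statement, and let $Q$ be its component in $\inte\{\rho^+\leq1/3\}$. By lemma~\ref{lem.spread} with $O=B$, the function $\rho^+$ exceeds $1/6$ somewhere on $Q$. So for some $m\geq0$ the connected set $f^m(Q)$ is not contained in $U$. It contains $f^m(x)\in U$, hence it meets $\partial U$, and therefore lies in some $P_i$. Since $f^m(x)$ is good and $\rho^+(f^m(x))\leq r$, this component is central.
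\end{proof}

\begin{lemma}\label{lem.elliptic}
If some central component $P$ is recurrent, then $f$ is elliptic.
\end{lemma}

\begin{proof}
We first show that $\rho^+(x)\to0$ as $x\to0$. If not, there is $\varepsilon\in(0,1/3)$ such that $\rho^+$ exceeds $\varepsilon/2$ somewhere in each ball $B_{1/k}$. Choose $x_k\in P\cap G$ with $\rho^+(x_k)<\min(1/k,\varepsilon/4)$. Let $Q_k\subset P$ be the component of $x_k$ in $B_{1/k}\cap\inte\{\rho^+\leq\varepsilon\}$. By lemma~\ref{lem.spread}, $\rho^+$ exceeds $\varepsilon/2$ somewhere on $Q_k$. So some forward iterate of $Q_k$ has diameter at least $\varepsilon/4$, contrary to lemma~\ref{lem.stretch}.

Thus $0$ lies in a stable component, which must be $P$ since $0\in\overline P$. Choose $\varepsilon>0$ with $\overline{B_\varepsilon}\subset P\cap\inte\{\rho^+\leq1/3\}$, and let $N$ be the closure of $\inte\{\rho^+\leq\varepsilon\}$. This is a compact neighbourhood of $0$ with $f(N)\subset N$. Good points are dense in $N$, and each of them belongs to its $\omega$-limit set, which lies in $f(N)$. So $f(N)=N$.

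Lemma~\ref{lem.stretch}, applied to small balls, shows that $(f^n)_{n\geq0}$ is equicontinuous on $N$. Hence the metric $\sup_{n\geq0}|f^n(x)-f^n(y)|$ defines the usual topology of $N$. For this metric $f$ is a $1$-Lipschitz surjection of a compact space, and therefore an isometry. So $f$ is elliptic.
\end{proof}

\subsection{Short trips}\label{ss.short}

\begin{proof}[End of the proof of theorem~\ref{theo.dicho}]
Assume that $f$ is not elliptic. By lemma~\ref{lem.elliptic} every central component $P$ is collapsing. Each limit constant $c$ satisfies $|c|\leq\inf_P\rho^+=0$, so $f^n\to0$ locally uniformly on $P$. All this applies equally to $f^{-1}$. By lemma~\ref{lem.central} we get $r\in(0,1/3)$ with the following property: \emph{each good point with $\rho^\pm\leq r$ has a neighbourhood on which $f^{\pm n}\to0$ uniformly as $n\to+\infty$.}

We claim that the short trip property holds in $B_{r/2}$. Otherwise there are $\eta\in(0,r/2)$ and segments of orbit $(x_k,\dots,f^{n_k}(x_k))$ in $B_{r/2}$, with $n_k\to\infty$ and with both endpoints outside $B_{2\eta}$. Let $Q_k$ be the largest closed ball centred at $x_k$ such that
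$$
|f^j(z)-f^j(x_k)|\leq\eta\qquad\text{for all }z\in Q_k,\ 0\leq j\leq n_k .
$$
By maximality, $\diam f^{m_k}(Q_k)\geq\eta$ for some $m_k\in[0,n_k]$. After extraction these sets converge to a non-trivial continuum. It contains a good point $z=\lim f^{m_k}(z_k)$, with $z_k\in Q_k$. Both $z_k$ and $f^{n_k}(z_k)$ have norm at least $\eta$, and the segment of orbit between them lies in $B_r$.

After a further extraction, $n_k-m_k\to\infty$ or $m_k\to\infty$. In the first case $\rho^+(z)\leq r$, and hence $f^{n_k}(z_k)\to0$. In the second case $\rho^-(z)\leq r$, and hence $z_k\to0$. Both conclusions are absurd.
\end{proof}

\subsection{Flowers}

We now prove theorem~\ref{theo.flower}, with the notation of section~\ref{sec.dyn}.

\begin{proof}[Proof of item 1]
By propositions~\ref{prop.reconstruct} and~\ref{prop.realise}, the schemes of germs of finite type are exactly the flowers, up to isomorphism. A conjugacy transports schemes, so by proposition~\ref{prop.unique} the flower depends only on the conjugacy class. By proposition~\ref{prop.reconstruct} it determines this class. Finally, a flower is determined by a compact manifold with a decomposition into two submanifolds and a class in $H^1(\,\cdot\,;\bbZ)$. In dimension at most three these data can be triangulated, so there are countably many flowers.
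\end{proof}

\begin{proof}[Proof of item 2]
Let $D$ be a disc bounded by a Jordan curve in $E_r$. By the maximum principle, the iterates of $D$ lie in $B_r$ and converge to $0$ in both directions of time. If $0$ were in $\inte D$, both $f^n(D)$ and $f^{-n}(D)$ would lie in $\inte D$ for large $n$, which is impossible. So $D\subset E_r$, and the components of $E_r$ are simply connected. The components of $\hat E_r$ are therefore planes, open annuli or open M\"obius bands.

Take $s<r$ small. A non-zero limit of points of $E_s$ belongs to $E_r$, and so the closure of $\hat E_s$ in $M^+$ lies in $\hat E_r$. The frontier of $\hat E_s$ is compact by lemma~\ref{lem.infinity}, so it meets finitely many components of $\hat E_r$. Let $S$ be their union. Any other component meeting $\hat E_s$ would be contained in $\hat E_s$. It would then lift to a component of $E_r$ that is both open and closed in $\bbR^2\setminus\{0\}$, which is impossible. Thus the closure of $\hat E_s$ lies in $S$.

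Choose closed collars of the finitely many ends of $S$, disjoint from the frontier of $\hat E_s$. Each of them is contained in $\hat E_s$ or disjoint from its closure. Those contained in $\hat E_s$ are closed in $M^+$, and the complement of their union is relatively compact. So $M^+$ is the interior of a compact surface.
\end{proof}

\begin{proof}[Proof of item 3]
We shall twice use Brown's theorem~\cite{Br}: an increasing union of open $d$-cells is an open $d$-cell. Let $(\kappa_i)_{i\geq0}$ be a sequence of hyperbolic knots, with exteriors $H_i$. Build solid tori $J_0\subset J_1\subset\cdots$, where $J_i\subset\inte J_{i+1}$ is a tubular neighbourhood of the curve obtained by tying $\kappa_i$ locally in the core of $J_{i+1}$. Let $M$ be their union.

The inclusions are homotopy equivalences. So $\pi_1(M)=\bbZ$, and the universal cover of $M$ is an increasing union of open $3$-cells, hence is $\bbR^3$. A generator of the deck group defines a germ $f$ at the point at infinity of $S^3$. It has the short trip property because the action is proper. Every orbit converges to infinity, so $M^+=M$. It remains to find continuum many homeomorphism types among these manifolds.

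The manifold $J_{i+1}\setminus\inte J_i$ is the union of $H_i$ and of the product of a pair of pants by a circle. Hence, for $m<n$, the manifold $J_n\setminus\inte J_m$ is irreducible with incompressible boundary, and the hyperbolic pieces of its torus decomposition are $H_m,\dots,H_{n-1}$. By the uniqueness of this decomposition~\cite{Ja}, any locally flat $\pi_1$-injective copy of a hyperbolic knot exterior in it is isotopic to one of these pieces.

Say that a hyperbolic knot exterior $H$ \emph{persists} in $M$ if there is a compact set $C$ such that, outside every compact set containing $C$, there is a locally flat copy of $H$ which is $\pi_1$-injective in $M\setminus C$. This depends only on the topology of $M$. By the previous paragraph, $H$ persists if and only if it is homeomorphic to infinitely many of the $H_i$. There are infinitely many hyperbolic knot exteriors, and any non-empty set of them is the set of persistent ones for a suitable sequence $(\kappa_i)$.
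\end{proof}

\subsection{Planar germs}

\begin{proof}[Proof of theorem~\ref{theo.plane}]
The implications $4\Rightarrow3$ and $2\Rightarrow1$ are clear.

Assume item 3. Then some iterate $f^m$ is conjugate to a holomorphic germ that is linear or tangent to the identity~\cite{Mi}. So $f^m$ is elliptic or has the short trip property; for germs tangent to the identity this is the easy half of the theorem of~\cite{LR1}, a consequence of the Leau--Fatou theorem. Both properties pass from $f^m$ to $f$. For the first, intersect $m$ successive images of a small invariant neighbourhood. For the second, remove fewer than $m$ points from the end of a segment of orbit. Item 2 now follows from theorem~\ref{theo.dicho}.

Assume item 1. By theorem~\ref{theo.dicho} there are two cases.

\emph{The elliptic case.} Let $N$ be a compact invariant neighbourhood of $0$ on which the iterates are equicontinuous. By Ascoli's theorem their closure is a compact group $\mathcal G$ of homeomorphisms of $N$. For small $\varepsilon$, the points whose whole orbit lies in $\overline{B_\varepsilon}$ form a $\mathcal G$-invariant neighbourhood of $0$. Let $O$ be the component of $0$ in its interior. It is $\mathcal G$-invariant, and simply connected by the maximum principle. So $\mathcal G$ acts continuously on the one-point compactification of $O$, which is a sphere. By a theorem of Ker\'ekj\'art\'o (see~\cite{Ko}), every compact group of homeomorphisms of $S^2$ is conjugate to a subgroup of $\mathrm O(3)$. Hence $f$ is locally conjugate to a rotation or to $\bar z$.

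\emph{The short trip case.} By theorem~\ref{theo.flower}, $f$ is determined by its flower. If $T$ is empty we get one of the four maps $\frac12z$, $\frac12\bar z$, $2z$, $2\bar z$. Otherwise each line of $T$, being invariant under an iterate of $L$, runs from $0$ to infinity. These lines cut $\bbR^2\setminus\{0\}$ into $2\ell$ strips, which lie alternately in $K^+$ and $K^-$. The strips and the lines are the vertices and the edges of a two-coloured cycle, on which $L$ induces an automorphism.

Two flowers with conjugate automorphisms are isomorphic. Indeed, the first return map to a line is conjugate to a translation, so we can define the isomorphism on one line in each orbit and extend it to $T$ by equivariance. The quotient of a strip by its first return map is an annulus or a M\"obius band, according as this map preserves or exchanges the two boundary lines. In both cases the equivariant homeomorphism given on the boundary lines extends equivariantly to the strip. We do this for one strip in each orbit.

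It remains to realise all the automorphisms. The non-linear maps of item 4 have the short trip property, as we saw above. By the Leau--Fatou theorem, their strips correspond, in cyclic order, to the $\ell$ attracting and $\ell$ repulsive directions. The maps $e^{2i\pi j/\ell}z(1+z^\ell)$ realise all the rotations of the coloured cycle. A reflection that preserves the colours fixes a vertex, and its conjugacy class is determined once the colour of one fixed vertex is known. The map $\bar z(1\pm\bar z^\ell)$ acts as a reflection fixing the positive real direction, which is repulsive for the sign $+$ and attracting for the sign $-$. This proves item 4.
\end{proof}

\section{Proof of propositions~\ref{prop.reconstruct}, \ref{prop.realise} and~\ref{prop.unique}}\label{sec.props}

\begin{proof}[Proof of proposition~\ref{prop.reconstruct}]
Let $Y$ be a scheme of $f$. There is an integer $m$ such that the compact sets $K^+[m,m+1]$ and $K^-[-m-1,-m]$ lie in $A_r$ and $R_r$ respectively. For $k\geq m$ the three pieces of $X_k$ are then subsets of $A_r$, $E_r$ and $R_r$. This defines a continuous map $\Phi:X_k\to\bbR^d\setminus\{0\}$ with $\Phi\tau=f\Phi$ wherever both sides are defined.

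The map $\Phi$ is injective on $X_k\cap\cA$ and on $X_k\cap\cR$. Suppose that a point of $K^+[k,\infty)$ and a point of $K^-(-\infty,-k]$ have the same image. This image lies on a segment of orbit in $B_r$, of length at least $2(k-m)$, that joins the two compact sets above. By the short trip property this cannot happen for large $k$. We fix such a $k$, so that $\Phi$ is injective.

Next, $\Phi(p)\to0$ as $p\to\infty$. On the pieces in $K^\pm$ this follows from lemma~\ref{lem.orbits}. For small $s$, the part of $T\times[0,\infty)$ outside $E_s$ is the orbit of a compact subset of $E_r$, by lemma~\ref{lem.infinity}. The iterates of this compact set converge to $0$ in both directions, which gives the claim on $T\times[0,\infty)$. So $\Phi$ extends to an embedding of the compact space $X^*$.

By item 2 of lemma~\ref{lem.infinity}, $A_s$ misses $K^+(-\infty,k]$ for small $s$, and so it lies in the image of $\Phi$. The same holds for $R_s$. The image is thus a neighbourhood of $0$, by lemma~\ref{lem.orbits}.

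Conversely, assume that $X^*$ is a $d$-manifold near $\infty$. The action of $\tau$ on $Z$ is proper, and the complement in $X^*$ of a neighbourhood of $\infty$ is relatively compact in $Z$. This gives the short trip property. The points of $Z$ whose forward orbit eventually stays in $X_k$ and converges to $\infty$ are those of $K^+\cup(T\times[0,\infty))$. This set is therefore the attracting basin. Likewise the repulsive basin is $K^-\cup(T\times[0,\infty))$, and $E_r$ contains $T\times[c,\infty)$ for large $c$. So the germ is of finite type. The scheme given by the collar $T\times[c,\infty)$ is obtained from $Y$ by adding a collar to each of $K^+$ and $K^-$, and is isomorphic to $Y$.
\end{proof}

For the next proof we need the following fact.

\begin{lemma}\label{lem.hopf}
Let $d\in\{2,3\}$, and let $Y$ be a $d$-manifold without boundary, homotopy equivalent to $S^{d-1}$. If $\tau$ generates a free, proper and cocompact action on $Y$, then $\tau$ is conjugate to one of the two maps $L$ of definition~\ref{def.flower}.
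\end{lemma}

\begin{proof}
For $d=2$, the quotient is a closed surface whose fundamental group is an extension of $\bbZ$ by $\bbZ$, hence a torus or a Klein bottle. On each of these surfaces all surjections from the fundamental group to $\bbZ$ are equivalent under homeomorphisms.

For $d=3$, the quotient is a closed manifold with fundamental group $\bbZ$. By~\cite[chapter 5]{He} and the Poincar\'e conjecture~\cite{MT}, it is one of the two $S^2$-bundles over the circle. So $\tau$ is conjugate to $L$ or to $L^{-1}$, and these two maps are conjugate by the inversion.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop.realise}]
\emph{Step 1. If $X^*$ is a $d$-manifold near $\infty$, the components of $T$ are lines ($d=2$) or cylinders ($d=3$).}

Suppose that a component $C$ of $T$ is compact. For large $k$ the sets $C\times[0,\infty)$ and $\tau(C)\times[0,\infty)$ are two distinct non-compact components of $X_k$. This is impossible, because a punctured ball is connected. The case $d=2$ follows.

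For $d=3$, each component $C$ is now an infinite cyclic cover of a closed surface, so it has two ends. If it is not a cylinder, it contains two loops $\alpha,\beta$ with odd intersection number. The class dual to $\beta$ is represented by a map $C\to\bbR P^\infty$ which is constant outside a compact set and essential on $\alpha$. Take $k$ so large that $|t|<k$ on this compact set. The map then extends to $X_k$: compose it with the projection on $C\times[0,\infty)$, and take it to be constant elsewhere. So the loops $\alpha\times\{u\}$ are not contractible in $X_k$, although they tend to $\infty$ with $u$. This is impossible, because a punctured $3$-ball is simply connected.

From now on we assume that the components of $T$ are lines or cylinders. By lemma~\ref{lem.hopf}, it remains to prove that $X^*$ is a $d$-manifold near $\infty$ if and only if $Y$ is homotopy equivalent to $S^{d-1}$.

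\emph{Step 2. Reversing time on $K^-$.}

Let $\sigma$ be a positive power of $\tau$ that preserves each component of $T$ and its orientation. The components of $T/\sigma$ are circles or tori. So we may write $T=F\times\bbR$ with $\sigma(p,u)=(p,u+1)$, where $F$ is a finite union of points or of circles. We use $\sigma$ instead of $\tau$ to define $X_k$. By Tietze's theorem on $Y/\sigma$, we may choose $t$ so that $t\circ\sigma=t+1$ and $t(p,u)=u$ on $T$.

Consider the manifold
$$
Y'=K^+\ \cup\ \big(F\times\bbR\times[0,\pi]\big)\ \cup\ K^-,
$$
where $(p,u,0)$ is glued to $(p,u)\in\partial K^+$, and $(p,u,\pi)$ is glued to $(p,-u)\in\partial K^-$. The map $(p,u)\mapsto(p,-u)$ is homotopic to the identity of $T$. Therefore \emph{$Y'$ is homotopy equivalent to $Y$.}

Define $\sigma'$ on the three pieces of $Y'$ by $\sigma$, by $u\mapsto u+1$ and by $\sigma^{-1}$ respectively. Define $t'$ on them by $t$, $u$ and $-t$. These definitions agree along the gluings. The map $\sigma'$ generates a free, proper and cocompact action, and $t'\circ\sigma'=t'+1$.

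There is a closed embedding of $\{t'\geq k\}$ in $X_k$, given by the identity on the pieces in $K^\pm$ and by
$$
(p,u,\theta)\longmapsto\big((p,u\cos\theta),\,u\sin\theta\big)\in T\times[0,\infty)
$$
on the middle piece. The complement of its image is the product of $F$ by a half-disc, and is relatively compact. Add to $Y'$ a point $\infty$ at $t'=+\infty$. We have shown that \emph{$X^*$ and $Y'\cup\{\infty\}$ have homeomorphic germs at $\infty$.}

\emph{Step 3. Conclusion.}

Suppose that $X^*$ is a $d$-manifold near $\infty$. Let $O$ be an open $d$-cell around $\infty$ in $Y'\cup\{\infty\}$, on which $t'$ is bounded below. For large $n$ the cells $\sigma'^{-nj}(O)$, $j\geq0$, increase and cover $Y'\cup\{\infty\}$. By Brown's theorem this space is $\bbR^d$. So $Y'$, and hence $Y$, is homotopy equivalent to $S^{d-1}$.

Conversely, suppose that $Y$, and hence $Y'$, has this homotopy type. By lemma~\ref{lem.hopf}, $\sigma'$ is conjugate to a linear contraction of $\bbR^d\setminus\{0\}$. The conjugacy extends by sending $\infty$ to $0$. So $Y'\cup\{\infty\}$, and hence $X^*$, is a $d$-manifold near $\infty$.
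\end{proof}

\begin{proof}[Proof of proposition~\ref{prop.unique}]
Consider two collars of infinity in $M^+$, each defining a scheme. Shrinking a collar along its product structure does not change the isomorphism class of the scheme. So we may assume that the second collar lies in the interior of the first.

Each collar has one component for each end of $M^+$. Let $S'\times[0,\infty)\subset S\times[0,\infty)$ be two corresponding components, and let $J$ be the compact manifold between $S$ and $S'$. The larger collar deformation retracts both onto $S$ and onto $J$. So the inclusion of $S$ in $J$ is a homotopy equivalence.

For $d=2$ it follows that $J$ is an annulus. For $d=3$, the surface $S$ is a torus or a Klein bottle by the two preceding propositions. A compact $3$-manifold with no fake cell and no sphere in its boundary, in which such a boundary component carries the fundamental group isomorphically, is the product of that component by an interval~\cite[theorem 10.2]{He}. Fake cells do not exist~\cite{MT}, so $J$ is homeomorphic to $S\times[0,1]$.

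In both cases the second scheme is obtained from the first by adding the same invariant collar to each of $K^+$ and $K^-$. The two schemes are therefore isomorphic.
\end{proof}

\end{document}
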